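\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[The Brauer group of $\Mcal_3$ via residues]{The Brauer group of moduli of genus three curves via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

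\begin{abstract}
We give a short proof of a theorem of Di Lorenzo and Pirisi: over any field $\bfk$ of characteristic different from two, the moduli stack of smooth genus three curves has Brauer group $\Br(\bfk)\oplus\ZZ/2\ZZ$, up to $p$-primary torsion in characteristic $p$. We work directly over $\bfk$, with residues on the affine space of quartic forms. No cycle classes or Picard groups are needed. Their place is taken by two quartics with good reduction whose discriminants have the coprime valuations $27$ and $28$.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Brauer classes of genus three curves}
A Brauer class on the moduli stack $\Mcal_3$ attaches an element of $\Br(S)$ to every family of smooth genus three curves over a scheme $S$. Di Lorenzo and Pirisi discovered that, away from the characteristic and modulo constants, there is exactly one nonzero such class. The purpose of this note is to give a simpler proof of their result.

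\begin{thm-no-num}[\cite{DLP}]
Consider $\Mcal_3$ over a field $\bfk$ with $\chr(\bfk)\neq 2$.
\begin{itemize}
\item In characteristic zero, $\Br(\Mcal_3)\simeq\Br(\bfk)\oplus\ZZ/2\ZZ$.
\item In characteristic $p>2$, there is a $p$-primary torsion group $B_p$ such that $\Br(\Mcal_3)\simeq\Br(\bfk)\oplus\ZZ/2\ZZ\oplus B_p$.
\end{itemize}
\end{thm-no-num}

The earlier work closest to ours is the following.
\begin{itemize}
\item The proof in \cite{DLP} is the only one we know in this generality. It uses cohomological invariants and equivariant Chow groups with coefficients. It computes the equivariant classes of the discriminant and of the binodal divisor, the second by residual intersection. It crosses the hyperelliptic divisor by means of a root stack and of the equality $\mathrm{Pic}(\Mcal_3)=\ZZ$ from \cite{DL}, and it detects the generator through the lines on a cubic surface.
\item Jaramillo Puentes and Pirisi \cite{JPP} found the restriction of the generator to the hyperelliptic locus, by evaluating it on explicit curves.
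\item Over $\mathbb{C}$, Hartlieb and Pi \cite{HP} computed the Brauer group of the variety of smooth plane curves of a given degree, using Borel--Moore homology and results on Severi varieties. The topological counterpart of the theorem is that the genus three mapping class group has second homology $\ZZ\oplus\ZZ/2\ZZ$ \cite{KS,Sak}.
\end{itemize}

\subsection*{Residues and good reduction}
A class on $\Mcal_3$ is determined by its value on the generic quartic form, and this value can ramify only along the discriminant hypersurface in $\bA^{15}$. Call its residue $\chi$. The proof has three steps.
\begin{enumerate}
\item By reciprocity, the only obstruction to $\chi$ being constant is an element of $\ZZ/2\ZZ$.
\item If $\chi$ is constant, it is killed by the valuation of the discriminant of any quartic over $\bfk(\!(t)\!)$ with good reduction. Both $27$ and $28$ occur, so $\chi=0$ and the class is constant.
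\item The odd theta characteristics give a Clifford algebra on $\Mcal_3$, and one hyperelliptic curve shows that its class is not constant.
\end{enumerate}
The mechanism of step (1), a factor $2$ coming from the two nodes of a binodal curve, is that of \cite{DLP}. As in \cite{HP}, we sort curves by their number of singular points. Since we only need an upper bound, a dimension count replaces the enumerative geometry of both papers. In step (3), the use of odd theta characteristics comes from \cite{DLP}, and the test curve is a two-parameter variant of one in \cite{JPP}.

The main new point is step (2). It lets us stay on an affine space and forget the group action, so that no equivariant theory, root stack or Picard group is needed, and no Galois descent either. The quartic used there is classical. See \cite{LLLR} for the reduction of quartics close to a double conic, and \cite{LR} for the discriminant of a quartic in $x^2,y^2,z^2$; we redo the short computation that we need. None of the works mentioned so far is used in the proof. The results of \cite{DLP} on $\mathcal{A}_3$, plane curves and general cycle modules are not treated here.

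\subsection*{Notation}
The base field $\bfk$ has characteristic different from $2$, and $\ell$ is an even positive integer invertible in $\bfk$. The $r$-torsion of an abelian group $A$ is written $A_r$. The group $\Br(\Xcal)$ of classes of Azumaya algebras is a subgroup of $\Br'(\Xcal)=\HH^2(\Xcal,\mathbb{G}_{\rm m})_{\rm tors}$. A class is \emph{constant} if it comes from $\bfk$. Given $\alpha\in\Br'(\Mcal_3)$ and a smooth genus three curve $C$ over a field $F\supseteq\bfk$, we write $\alpha(C)\in\Br(F)$ for the pullback of $\alpha$.

\section{Preliminaries}
In this section we state the standard facts on residues that we use, and we pass from $\Mcal_3$ to the space of quartic forms.

\subsection{Residues}
For a field $F\supseteq\bfk$ put $\HH^i(F)=\HH^i(F,\mu_\ell^{\otimes(i-1)})$. Thus $\HH^2(F)=\Br(F)_\ell$, $\HH^1(F)=\HH^1(F,\ZZ/\ell\ZZ)$, and $\HH^0(F)$ is a cyclic group. The cup product of $h\in F^*$ and $\chi\in\HH^1(F)$ is a class $(h,\chi)\in\HH^2(F)$. A discrete valuation $v$ of $F/\bfk$ has residue maps $\partial_v\colon\HH^i(F)\to\HH^{i-1}(\bfk(v))$, with the following properties.
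\begin{itemize}
\item[(R1)] The map $\partial_v$ kills the Brauer classes coming from the valuation ring, and $\partial_v(h,\chi)=v(h)\chi$ for $\chi\in\HH^1(\bfk)$ \cite[Part I, \S7]{GMS}.
\item[(R2)] An element of $\HH^i(\bfk(\bA^n))$ with zero residue along every prime divisor of $\bA^n$ is constant \cite[Part I, \S\S9--10]{GMS}.
\item[(R3)] Suppose that $\alpha\in\HH^2(\bfk(\bA^n))$ has zero residue along all prime divisors of $\bA^n$ other than $D$. Then for every point $\delta$ of codimension one in $D$,
\[
\sum_{\xi}\cores_{\bfk(\xi)/\bfk(\delta)}\bigl(\partial_\xi\partial_D\alpha\bigr)=0,
\]
where $\xi$ runs over the points above $\delta$ in the normalization of $D$.
\end{itemize}
The reciprocity law (R3) expresses the fact that residues form a complex. See \cite[Proposition 1.7]{Kato} or \cite[Lemma 3.3]{Rost}.

\subsection{Quartic forms}
Let $W\simeq\bA^{15}$ be the space of quartic forms in $x,y,z$. Let $\Delta\subset W$ be the reduced closed subscheme of singular forms, and set $U=W\smallsetminus\Delta$. Sending $f$ to the plane curve $C_f=\{f=0\}$ defines a morphism $U\to\Mcal_3$.

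Recall that $\Br'$ of a smooth variety injects into the Brauer group of its function field. Likewise, $\Br'$ of a smooth noetherian Deligne--Mumford stack injects into that of any dense open substack \cite[Proposition 2.5]{AM}.

\begin{lm}\label{lm:inj}
The pullback $\Br'(\Mcal_3)\to\Br'(U)$ is injective.
\end{lm}
\begin{proof}
The stack $\Mcal_3$ is smooth and irreducible, and its general curve has no nontrivial automorphisms (see for instance \cite{Poo}). So it has a dense open substack $V$ which is a variety, and $\Br'(\Mcal_3)$ injects into $\Br(\bfk(V))$. The generic curve is not hyperelliptic, so its canonical model is a plane quartic over $\bfk(V)$. Hence $\operatorname{Spec}\bfk(V)\to\Mcal_3$ factors through $U$.
\end{proof}

\section{Brauer classes on the space of plane quartics}
The goal of this section is to describe $\Br'(U)_\ell$ up to index two (Proposition \ref{prop:U}). We prepare for it with a dimension count and the computation of one resultant.

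\subsection{Singular quartics}
Consider
\[
\Sigma=\{(f,P)\in W\times\PP^2 : f_x(P)=f_y(P)=f_z(P)=0\}.
\]
By Euler's formula the equations say that $P$ is a singular point of $f$, so the projection $\pi\colon\Sigma\to W$ is proper with image $\Delta$. A form is singular at $(1:0:0)$ exactly when its coefficients of $x^4,x^3y,x^3z$ vanish. Hence $\Sigma$ is a vector bundle of rank $12$ over $\PP^2$. Translations trivialize it over $\bA^2$, so $\Sigma$ contains $\bA^{14}$ as a dense open subset.

\begin{lm}\label{lm:geom}
The map $\pi\colon\Sigma\to\Delta$ is birational, and there is a geometrically irreducible divisor $N\subset\Sigma$ with the following property. Every point $\xi\in\Sigma$ of codimension one is the only point in its fiber, and the finite extension $\bfk(\xi)/\bfk(\pi(\xi))$ has separable degree $2$ if $\xi$ is the generic point of $N$, and $1$ otherwise.
\end{lm}
\begin{proof}
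Being singular at the three coordinate points involves three disjoint triples of coefficients. So two distinct singular points impose $6$ independent conditions, and three non-collinear ones impose $9$. In particular
\[
T=\{(f,P,Q): P\neq Q\text{ are singular points of }f\}
\]
is a vector bundle of rank $9$ over an open subset of $\PP^2\times\PP^2$. It is geometrically irreducible of dimension $13$.

At the generic point of $T$ the form has no third singular point. To see this, work over $\overline{\bfk}$ in the $9$-dimensional fiber over $(P,Q)$, with coordinates such that $P=(1:0:0)$ and $Q=(0:1:0)$. The forms with a singular point off the line $PQ$ make up a set of dimension at most $6+2=8$. A form with a third singular point on $PQ$ has three double zeros on that line, so it vanishes there identically. Such forms lie in a proper subspace of the fiber, since $x^2y^2$ does not vanish on $PQ$.

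Let $N$ be the closure of the image of $T$ under $(f,P,Q)\mapsto(f,P)$. We have just seen that $T\to W$ is generically finite onto its image, so $\dim N=\dim\pi(N)=13$. The geometric fiber of $\pi$ over the generic point of $\pi(N)$ has two points, $(f,P)$ and $(f,Q)$. Both lie in $N$, hence over its generic point, for dimension reasons. Any other point $\xi$ of codimension one lies outside $N$, so the geometric fiber through it has a single point. This proves the claims on $\xi$.

Finally, the generic point $(f,P)$ of $\Sigma$ also lies outside $N$, so $P$ is the only singular point of $f$. It is a node, because the quadratic part of $f$ at $P$ is arbitrary. The fiber $\{f_x=f_y=f_z=0\}$ therefore has length one, and $\pi$ is birational.
\end{proof}

\subsection{Computation of a discriminant}
We use the following standard properties of the resultant of $n$ forms of degrees $d_1,\dots,d_n$ in $n$ variables \cite{Jou}. It vanishes exactly when the forms have a common zero in projective space over an algebraic closure. It is homogeneous of degree $\prod_{j\neq i}d_j$ in the $i$-th form, and multiplicative in each form. If one of the forms is a variable, then up to sign we may delete that form and set the variable to zero in the others. Lastly, the resultant of the diagonal quadrics $\sum_j a_{ij}x_j^2$ is $\det(a_{ij})^{2^{n-1}}$.

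Thus the discriminant
\[
R(f)=\Res(f_x/4,\,f_y/4,\,f_z/4)
\]
is a homogeneous polynomial of degree $27$ on $W$, with zero set $\Delta$. Let $v$ be the valuation of $\bfk(\!(t)\!)$. A curve over this field has \emph{good reduction} if it comes from $\Mcal_3(\bfk[\![t]\!])$; the special fiber is allowed to be hyperelliptic.

\begin{lm}\label{lm:2728}
Put $q=x^2+y^2+z^2$. The forms
\[
g=t(x^4+y^4+z^4),\qquad h=q^2-t^2(x^4+y^4)
\]
define smooth curves over $\bfk(\!(t)\!)$ with good reduction, and
\[
v(R(g))=27,\qquad v(R(h))=28.
\]
\end{lm}
\begin{proof}
The claims on $g$ hold because $C_g$ is the Fermat quartic and $R$ has degree $27$.

The curve $C_h$ is the generic fiber of the subscheme
\[
tw=q,\qquad w^2=x^4+y^4
\]
of $\PP(1,1,1,2)$ over $\bfk[\![t]\!]$, which avoids the singular point $(0:0:0:1)$. Its special fiber is the double cover of the conic $q=0$ branched along $x^4+y^4=0$. The branch locus consists of eight distinct points, since $x^4+y^4$ is separable and prime to $x^2+y^2$. So the special fiber is a smooth curve of genus three. By the Jacobian criterion and properness, the family is smooth.

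Next, we have
\[
R(h)=\Res\bigl(x(q-t^2x^2),\ y(q-t^2y^2),\ zq\bigr).
\]
The three quadratic factors are diagonal, with coefficient matrix
\[
A=\begin{pmatrix}1-t^2&1&1\\ 1&1-t^2&1\\ 1&1&1\end{pmatrix}.
\]
Expand by multiplicativity, choosing the linear or the quadratic factor in each argument. Up to sign, $R(h)$ becomes the product of the principal minors of $A$ of sizes $1$, $2$ and $3$, raised to the powers $1$, $2$ and $4$ respectively. These minors are
\[
1-t^2,\ \ 1-t^2,\ \ 1;\qquad t^2(t^2-2),\ \ -t^2,\ \ -t^2;\qquad t^4 .
\]
Hence $R(h)=\pm\, t^{28}(1-t^2)^2(2-t^2)^2$.
\end{proof}

\subsection{Ramification along the discriminant}
By Lemma \ref{lm:geom}, $\Delta$ is a prime divisor with function field $\bfk(\Sigma)$. So we can define a homomorphism
\[
\rho=\partial_N\circ\partial_\Delta\colon\Br'(U)_\ell\longrightarrow\HH^0(\bfk(N)).
\]

\begin{prop}\label{prop:U}
The image of $\rho$ has order at most two. Every element of its kernel has the form $\beta+(R,\chi)$, with $\beta\in\Br(\bfk)_\ell$ and $\chi\in\HH^1(\bfk)$.
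\end{prop}
\begin{proof}
Let $\alpha\in\Br'(U)_\ell$ and $\chi=\partial_\Delta\alpha\in\HH^1(\bfk(\Sigma))$. Take a point $\xi\in\Sigma$ of codimension one and put $\delta=\pi(\xi)$. By Lemma \ref{lm:geom}, the point $\delta$ has codimension one in $\Delta$ and $\pi^{-1}(\delta)=\{\xi\}$. As $\pi$ is proper and birational and $\Sigma$ is smooth, $\pi$ is the normalization over a neighborhood of $\delta$. So (R3) reads
\[
\cores_{\bfk(\xi)/\bfk(\delta)}(\partial_\xi\chi)=0 .
\]
We have $\HH^0(\bfk(\delta))=\HH^0(\bfk(\xi))$. Indeed, if $\xi\notin N$ the extension is purely inseparable, and if $\xi\in N$ both groups equal $\HH^0(\bfk)$, because $N$ is geometrically irreducible. The corestriction is therefore multiplication by the degree. The inseparable degree is prime to $\ell$, so Lemma \ref{lm:geom} gives
\[
\partial_\xi\chi=0\ \text{ for }\xi\notin N,\qquad 2\,\partial_N\chi=0 .
\]
Thus the image of $\rho$ lies in the $2$-torsion of a cyclic group.

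Suppose that $\rho(\alpha)=0$. Then $\chi$ has no residues on $\bA^{14}\subset\Sigma$, so it is constant by (R2). The polynomial $R$ is a scalar times the $e$-th power of an irreducible equation of $\Delta$. By Lemma \ref{lm:2728}, $e$ divides both $27$ and $28$, so $e=1$. By (R1), the class $\alpha-(R,\chi)\in\Br'(U)_\ell$ then has no residues on $W$, and it is constant by (R2).
\end{proof}

\section{The Brauer group of $\Mcal_3$}
We now show that the term $(R,\chi)$ cannot occur in a class coming from $\Mcal_3$. It then remains to exhibit one nonconstant class.

\subsection{An upper bound from good reduction}

\begin{prop}\label{prop:upper}
The constant classes have index at most two in $\Br'(\Mcal_3)_\ell$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:U} it is enough to show that a class $\alpha\in\Br'(\Mcal_3)_\ell$ with $\alpha|_U=\beta+(R,\chi)$ is constant. For every smooth quartic form $f$ over $\bfk(\!(t)\!)$ we have
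\[
\alpha(C_f)=\beta+(R(f),\chi).
\]
If $C_f$ has good reduction, the left-hand side comes from $\bfk[\![t]\!]$, so (R1) gives $v(R(f))\chi=0$. By Lemma \ref{lm:2728},
\[
27\chi=28\chi=0 .
\]
Hence $\chi=0$, and $\alpha=\beta$ by Lemma \ref{lm:inj}.
\end{proof}

\subsection{An explicit generator: a Clifford algebra}
The odd theta characteristics form a finite \'etale cover $\Scal_3^-\to\Mcal_3$ of degree $28$ \cite{Mum}. Its trace form is a nondegenerate quadratic form of even rank on $\Mcal_3$, so its Clifford algebra is an Azumaya algebra. Let $\gamma\in\Br(\Mcal_3)$ be its class. A Clifford algebra is isomorphic to its opposite, so $2\gamma=0$.

Over a field, $\Cl\langle a,b\rangle$ is the quaternion algebra $(a,b)$, and if $\varphi$ has rank $2m$ then
\[
\Cl(\varphi\perp\psi)\simeq\Cl(\varphi)\otimes\Cl\bigl((-1)^m\det(\varphi)\cdot\psi\bigr)
\]
\cite[Chapter V, \S2]{Lam}. In particular, hyperbolic summands do not affect the Brauer class.

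\begin{prop}\label{prop:lower}
The class $\gamma$ is not constant.
\end{prop}
\begin{proof}
Let $F=\overline{\bfk}(a,b)$, with $a,b$ indeterminates, and let $C/F$ be the hyperelliptic curve
\[
y^2=(x^2-a)(x^2-b)(x^4-1).
\]
Constant classes vanish over $F$, so it suffices to prove that $\gamma(C)\neq0$.

If $P\neq Q$ are Weierstrass points, then $2(P+Q)$ is canonical and $h^0(P+Q)=1$. So the $\binom82=28$ divisors $P+Q$ are pairwise inequivalent and give all the odd theta characteristics. The fiber of $\Scal_3^-$ at $C$ is therefore the Galois set of unordered pairs of roots of the right-hand side. Listing the orbits, we find its \'etale algebra:
\[
F^8\times F(\sqrt a)^4\times F(\sqrt b)^4\times F(\sqrt a,\sqrt b).
\]
The first three factors have even exponents, so together they have a trace form of the shape $\varphi\perp\varphi$. This is hyperbolic, as $-1$ is a square in $F$. The last factor has trace form $\langle4,4a,4b,4ab\rangle\simeq\langle a,b\rangle\perp\langle1,ab\rangle$. Hence
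\[
\gamma(C)=(a,b)+(-ab,-1)=(a,b).
\]
This class is nonzero, since its residue at $a=0$ is given by the nonsquare $b\in\overline{\bfk}(b)$.
\end{proof}

\subsection{Main result}
The following statement contains the theorem of the introduction.

\begin{thm}\label{thm:main}
Let $\chr(\bfk)\neq2$. For every even $\ell$ invertible in $\bfk$,
\[
\Br(\Mcal_3)_\ell=\Br'(\Mcal_3)_\ell=\Br(\bfk)_\ell\oplus\ZZ/2\ZZ\cdot\gamma .
\]
Consequently $\Br(\Mcal_3)=\Br(\bfk)\oplus\ZZ/2\ZZ\cdot\gamma$ in characteristic zero, and $\Br(\Mcal_3)=\Br(\bfk)\oplus\ZZ/2\ZZ\cdot\gamma\oplus B_p$ in characteristic $p$, with $B_p$ a $p$-primary torsion group.
\end{thm}
\begin{proof}
Evaluation at the Fermat quartic is a retraction of $\Br(\bfk)\to\Br'(\Mcal_3)$. By Proposition \ref{prop:upper} the subgroup $\Br(\bfk)_\ell$ has index at most two in $\Br'(\Mcal_3)_\ell$, and by Proposition \ref{prop:lower} it does not contain the $2$-torsion class $\gamma$. This computes $\Br'(\Mcal_3)_\ell$. Both summands consist of classes of Azumaya algebras, so $\Br(\Mcal_3)_\ell$ is the same group.

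The group $\Br(\Mcal_3)$ is torsion, and letting $\ell$ vary we obtain its whole part of order invertible in $\bfk$. In characteristic $p$, its $p$-primary part is the direct sum of that of $\Br(\bfk)$ and of the group $B_p$ of $p$-primary classes vanishing at the Fermat quartic.
\end{proof}

\begin{rmk}
The generator in \cite{DLP} is the second Galois--Stiefel--Whitney class $\alpha_2$ of $\Scal_3^-$. Over a field in which $-1$ and $2$ are squares, this class and the class of the Clifford algebra both equal the Hasse invariant of the trace form. So $\alpha_2$ also takes the value $(a,b)$ on the curve of Proposition \ref{prop:lower}, and Theorem \ref{thm:main} shows that $\alpha_2-\gamma$ is constant.
\end{rmk}

\end{document}
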